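# Well-posedness of entire spacelike mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension and codimension, each entire 1-Lipschitz graph in $\mathbb R^{n,m}$ containing no null line has exactly one evolution by spacelike mean curvature flow that is complete for positive times. No bound on curvature or on the tilt of the tangent planes is assumed. This flow satisfies a sharp contraction inequality. It converges after rescaling to a self-expander exactly when the initial graph has a blow-down containing no null line. In Minkowski space we show that every entire solution, complete or not, is determined by its initial data and its domains of dependence, and we construct solutions with prescribed moving domains. We deduce a classification of all entire translating solitons with timelike velocity. They are all convex, which answers a question of Jian and Ding.

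## 1. Introduction

Let $\mathbb R^{n,m}=\mathbb R^n\times\mathbb R^m$ carry the form $q(X)=\langle X,X\rangle=|x|^2-|y|^2$, where $X=(x,y)$. Single bars denote Euclidean norms. On negative definite subspaces we write $\|V\|^2=-q(V)$.

Let $\mathcal G$ be the set of graphs of 1-Lipschitz maps $\mathbb R^n\to\mathbb R^m$, with the topology of locally uniform convergence. Let $\mathcal G^\circ$ consist of the graphs containing no complete null line. Null segments and null rays are allowed.

An *entire flow* on a time interval $I$ is a smooth map $u:\mathbb R^n\times I\to\mathbb R^m$ such that $g_{ij}=\delta_{ij}-u_i\cdot u_j$ is positive definite and
$$u_t=g^{ij}u_{ij}.\tag{1}$$
Its graphs $M_t$ are spacelike and move by mean curvature. The flow is *complete* if $g(t)$ is complete for each $t\in I$. It *starts from* $M_0\in\mathcal G$ if $I=(0,T)$ and $M_t\to M_0$ as $t\to0$.

### Previous results

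Lambert [La] proved that a spacelike hypersurface meeting a convex timelike cone perpendicularly flows for all time and converges, after rescaling, to a hyperboloid. For smooth entire spacelike data, long-time existence is due to Ecker [E1] when $m=1$ and to Lambert–Lotay [LL] in general. See [E2] for degenerate data when $m=1$.

Lambert and Lotay also proved subsequential convergence to a self-expander for data asymptotic to a strictly spacelike cone. They point out that entire solutions are not unique: the translator $\log\cosh x+t$ differs from the solution they construct from $\log\cosh x$. We know of no earlier uniqueness theorem without global gradient or curvature bounds, and of no description of the non-uniqueness.

Radial translators were studied by Ecker [E1] and Jian [J]. Ding [D] constructed convex translators with prescribed blow-down. Jian and Ding both asked whether every entire translator is convex; see [D, §1].

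The elliptic theory is more complete. Bonsante–Seppi–Smillie [BSS] classified entire constant mean curvature hypersurfaces by their domains of dependence. Seppi–Smith–Toulisse [SST] classified complete maximal submanifolds of pseudo-hyperbolic space.

### Results in every codimension

For $M,N\in\mathcal G$ define $\delta(M,N)\in[0,\infty]$ by
$$\delta(M,N)^2=\sup\{-q(X-Y):X\in M,\ Y\in N\}.$$

**Theorem A.**

1. Every $M_0\in\mathcal G^\circ$ is the start of a complete entire flow on $(0,\infty)$. Conversely, every complete entire flow on $(0,T)$ starts from some $M_0\in\mathcal G^\circ$ and is uniquely determined by it.
2. Any two such flows satisfy, for $s,t>0$,
$$\delta(M_t,N_s)^2\le\delta(M_0,N_0)^2+2n(\sqrt t-\sqrt s)^2.\tag{2}$$
3. They satisfy $\|H\|^2\le n/(2t)$ and $\|\nabla^jA\|^2\le C(n,m,j)t^{-j-1}$ for $j\geq 0$. If $M_0^k\to M_0$ in $\mathcal G^\circ$, the flows converge in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$.
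4. An entire flow starting from $M_0$ is complete if and only if $\delta(M_0,M_t)$ is bounded on $(0,T']$ for every $T'<T$.

The hyperboloids emerging from a light cone give equality in (2). Part 1 is an analogue, in all dimensions, of the Giesen–Topping theory of instantaneously complete Ricci flow on surfaces [GT, T].

A *self-expander* is a graph $\Sigma$ such that $\sqrt t\,\Sigma$ is an entire flow. The *blow-down* of $M\in\mathcal G$ is $\lim_{r\to\infty}r^{-1}M$, when the limit exists.

**Corollary B.** Blow-down is a bijection from complete self-expanders to cones in $\mathcal G^\circ$. Let $\Sigma_{\mathcal C}$ be the expander with blow-down $\mathcal C$. The complete flow from $M_0$ satisfies $t^{-1/2}M_t\to\Sigma_{\mathcal C}$ in $C^\infty_{\rm loc}$ if and only if $M_0$ has blow-down $\mathcal C$. Moreover,
$$\delta(t^{-1/2}M_t,\Sigma_{\mathcal C})\le t^{-1/2}\delta(M_0,\mathcal C).$$

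For example, when $m=1$ the rescaled flow converges to the upper hyperboloid exactly when $u_0(x)/|x|\to1$ at infinity. This is the entire version of Lambert's theorem.

Let $\mathbb H=\{q=-1\}$ be the quadric model of pseudo-hyperbolic space $\mathbb H^{n,m-1}$.

**Corollary C.** Every cone in $\mathcal G^\circ$ contained in $\{q=0\}$ is the blow-down of exactly one complete maximal entire graph in $\mathbb H$. Every $\Sigma_0\in\mathcal G^\circ$ contained in $\mathbb H$ has a unique evolution $(\Sigma_s)_{s>0}$ by mean curvature flow in $\mathbb H$ through complete entire spacelike graphs. It converges locally smoothly to the maximal graph $\Sigma_\infty$ with the same blow-down, and
$$\delta(\Sigma_s,\Sigma_\infty)\le2e^{-ns}.$$

The first sentence recovers the existence and uniqueness theorem of [SST]. The statement about the flow is new; for $m=2$, long-time existence was studied in [BS, Appendix].

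### Results in Minkowski space

Now let $m=1$. Call $\ell(x)=\theta\cdot x+c$ *null affine* if $|\theta|=1$. For $M=\operatorname{graph}u\in\mathcal G$ define the envelopes
$$\underline u=\sup\{\ell:\ell\le u\},\qquad \overline u=\inf\{\ell:\ell\ge u\},$$
where $\ell$ ranges over null affine functions, $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Put $\mathcal D(M)=\{\underline u(x)<y<\overline u(x)\}$. For spacelike $M$ this is the domain of dependence, and it contains $M$. Envelopes of a flow are taken at each fixed time.

**Theorem D.** Let $u,v$ be entire flows starting from $u_0\le v_0$. If $\underline u\le\underline v$ and $\overline u\le\overline v$ for all $t>0$, then $u\le v$. In particular, an entire flow is determined by $M_0$ and the domains $\mathcal D(M_t)$. It is complete if and only if $\mathcal D(M_t)=\mathcal D(M_0)$ for all $t$.

Let $\mathcal W$ be the set of non-affine functions $\mathbb R^n\to\mathbb R$ that are suprema of null affine functions. Their strict epigraphs are the *future regular domains* of [BSS].

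**Theorem E.** Let $u_0$ be 1-Lipschitz. Let $w$ be locally Lipschitz on $\mathbb R^n\times(0,T)$, with $w(\cdot,t)\in\mathcal W$ for every $t$. There is an entire flow starting from $u_0$ with $\mathcal D(M_t)=\{y>w(x,t)\}$ if and only if $w$ is nondecreasing in $t$ and $w(\cdot,t)\to\underline{u_0}$ pointwise as $t\to0$. This flow is unique.

Take $w=\max\{\underline{u_0},|x|-1/t\}+ct$ with $c\ge0$. Then *every* initial graph, even a flat hyperplane, has a continuum of entire flows.

**Theorem F.** The map $u\mapsto\underline u$ is a bijection from the entire spacelike solutions of the translator equation $g^{ij}u_{ij}=1$ onto $\mathcal W$. Every solution is convex and satisfies $\underline u<u\le\underline u+2n$.

Theorems D–F concern codimension one only. Theorem D covers all entire flows there, but Theorem E does not describe every possible family of domains.

## 2. Preliminaries

A set belongs to $\mathcal G$ exactly when it meets every negative definite affine $m$-plane once. Indeed, such a plane has the form $\{x=By+c\}$ with $|B|_{\rm op}<1$, and $y\mapsto u(By+c)$ is a contraction. For the converse, any two points with $q(X-Y)<0$ lie in such a plane. The intersection point depends continuously on $u$. Thus $\mathcal G$, its topology, and the notion of an entire flow starting from $M_0$ are invariant under isometries.

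**Lemma 2.1.** The function $\delta$ is a lower semicontinuous metric on $\mathcal G$ with values in $[0,\infty]$, and it dominates the uniform distance between graph functions. If $M\in\mathcal G^\circ$ and $\delta(M,N)<\infty$, then $N\in\mathcal G^\circ$.

*Proof.* In the first sentence only the triangle inequality needs proof. Given $X\in M$ and $Z\in M'$ with $q(X-Z)<0$, choose a negative definite $m$-plane through them. It meets $N$ at a point $Y$, and in that plane $\|X-Z\|\le\|X-Y\|+\|Y-Z\|$.

Suppose $\delta(M,N)<\infty$ and $N$ contains $Y+\mathbb R(a,b)$ with $|a|=|b|=1$. For $X\in M=\operatorname{graph}u$, the affine function $s\mapsto q(X-Y-s(a,b))$ is bounded below. Hence $\langle X-Y,(a,b)\rangle=0$, so $b\cdot(u(sa)-u(0))=s$. The Lipschitz bound forces $u(sa)=u(0)+sb$, which is a null line in $M$. ∎

Along a flow write $\mathcal L=\frac d{dt}-\Delta$, where $\frac d{dt}$ follows normal trajectories. We only use these trajectories locally. In graph coordinates $\mathcal L=\partial_t-g^{ij}\partial_i\partial_j$. For fixed $P\in\mathbb R^{n,m}$,
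$$\mathcal LX=0,\qquad \mathcal L\,q(X-P)=-2n.$$
The identity $\frac d{dt}g_{ij}=-2\langle H,A_{ij}\rangle$ and the Gauss equation give
$$\tfrac d{dt}g_{ij}+2\operatorname{Ric}_{ij}=-2g^{kl}\langle A_{ik},A_{jl}\rangle\ge0.\tag{3}$$
The standard evolution equations (see [LS, LL]) and Cauchy–Schwarz give, in an orthonormal frame,
$$\begin{aligned}
\mathcal L\|H\|^2&=-2\|\nabla H\|^2-2\sum\langle H,A_{ij}\rangle^2\le-\tfrac2n\|H\|^4,\\
\mathcal L\|A\|^2&=-2\|\nabla A\|^2-2\sum\langle A_{ij},A_{kl}\rangle^2-2|R^\perp|^2\le-\tfrac2m\|A\|^4.
\end{aligned}\tag{4}$$

The next function was used as a cutoff by Ecker [E1].

**Lemma 2.2.** Let $u$ be any entire flow, let $t_0\in I$, and put $P=(0,u(0,t_0))$. There are $c,C>0$ such that, for $t$ near $t_0$, the function $\rho=q(X-P)+2nt+C$ satisfies
$$\mathcal L\rho=0,\qquad\rho\ge1+c|x|.$$
Consequently, if $[a,b]\subset I$ and $f$ is bounded above on $\mathbb R^n\times[a,b]$ with $\mathcal Lf\le0$, then $\sup f(\cdot,t)$ is nonincreasing.

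*Proof.* For some $c\in(0,1)$ and all $t$ near $t_0$, we have $|u(x,t)-u(0,t_0)|\le1-c$ on $|x|=1$. For $|x|\ge1$ this gives $|u(x,t)-u(0,t_0)|\le|x|-c$, so $q(X-P)\ge c|x|$. For the last assertion, subdivide $[a,b]$, apply the maximum principle to $f-\varepsilon\rho$ on each piece, and let $\varepsilon\to0$. ∎

## 3. The contraction inequality

The argument of this section is modelled on the space-time Wasserstein contraction of heat semigroups [BGL, K]. A two-point maximum principle for maximal submanifolds appears in [SST].

Let $X\in M$ and $Y\in N$ be points of spacelike $n$-submanifolds. The normal space of $N$ is negative definite, so orthogonal projection $T_XM\to T_YN$ does not decrease lengths. Its singular value decomposition gives orthonormal bases $e_i$ of $T_XM$ and $f_i$ of $T_YN$ with $\langle e_i,f_i\rangle\ge1$. Hence, for $\alpha,\beta>0$,
$$q(\alpha e_i-\beta f_i)\le(\alpha-\beta)^2.$$
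At $(X,Y)$ define
$$\mathcal QF=\sum_i\frac{d^2}{dr^2}\Big|_{r=0}F\big(\exp_X(r\alpha e_i),\exp_Y(r\beta f_i)\big).$$
Then $\mathcal QF\le0$ at a local maximum. On functions of $X$ alone $\mathcal Q=\alpha^2\Delta_M$, and on functions of $Y$ alone $\mathcal Q=\beta^2\Delta_N$. Finally,
$$\mathcal Q\big[-q(X-Y)\big]\ge-2n(\alpha-\beta)^2-2\langle X-Y,\alpha^2H_M-\beta^2H_N\rangle.\tag{5}$$

Put $\Theta(V)=\max\{-q(V),0\}$, so that $\delta^2=\sup\Theta(X-Y)$. When $m=1$, let $\Theta_+$ equal $-q$ on future timelike vectors and $0$ elsewhere, and put
$$\delta_+(M,N)^2=\sup_{X\in M,\,Y\in N}\Theta_+(X-Y).$$
If $\delta_+(M,N)=0$, then $M$ lies weakly below $N$.

**Proposition 3.1.** Let $M_t,N_t$ be entire flows. Suppose $\phi(\sigma)=\delta(M_{\alpha^2\sigma},N_{\beta^2\sigma})^2$ is defined and bounded on $[a,b]$. Then
$$\phi(b)\le\phi(a)+2n(\alpha-\beta)^2(b-a).$$
When $m=1$, the same holds with $\delta_+$ in place of $\delta$.

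*Proof.* After subdividing, we may assume that Lemma 2.2 provides functions $\rho_M,\rho_N$ on the whole interval. For $X\in M_{\alpha^2\sigma}$ and $Y\in N_{\beta^2\sigma}$ set
$$\Phi=\Theta(X-Y)-\phi(a)-\big(2n(\alpha-\beta)^2+\varepsilon\big)(\sigma-a)-\varepsilon\rho_M(X)-\varepsilon\rho_N(Y).$$
Suppose $\Phi$ is positive somewhere. Since $\phi$ is bounded, $\Phi$ attains a positive maximum. There $\sigma>a$, and $\Theta=-q$ near $X-Y$. Along normal trajectories,
$$\tfrac d{d\sigma}\big[-q(X-Y)\big]=-2\langle X-Y,\alpha^2H_M-\beta^2H_N\rangle.$$
The operator $\frac d{d\sigma}-\mathcal Q$ annihilates $\rho_M$ and $\rho_N$. So (5) gives $0\le(\frac d{d\sigma}-\mathcal Q)\Phi\le-\varepsilon$, a contradiction. Now let $\varepsilon\to0$. For $\delta_+$, use $\Theta_+$. ∎

## 4. Consequences of completeness

At a point $X$ of a spacelike graph, define a norm on $\mathbb R^{n,m}$ and the *tilt* by
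$$|V|_X^2=q(V^\top)-q(V^\perp),\qquad\lambda(X)=\max\{|V|:|V|_X=1\}.$$
Tangent vectors have the form $(\xi,Du\,\xi)$ and normal vectors the form $(Du^T\eta,\eta)$. So unit tangent vectors and unit normal vectors have the same maximal Euclidean length, namely $\lambda_0=\sqrt{(1+\mu^2)/(1-\mu^2)}$ with $\mu=|Du|_{\rm op}$. Thus $\lambda_0\le\lambda\le\sqrt2\lambda_0$.

Part (b) below parallels the degeneration dichotomy of [SST].

**Lemma 4.1.** Consider entire spacelike graphs with $\|A\|\le\Lambda$.

(a) Such a graph is complete, and $|X-X_0|\le\lambda(X_0)\,d\,e^{\Lambda d}$, where $d$ is the intrinsic distance from $X_0$ to $X$.

(b) If such graphs $M^k$ converge to $M\in\mathcal G^\circ$, then $\lambda(X_k)$ is bounded for every bounded sequence $X_k\in M^k$.

*Proof.* Along a unit speed curve $\gamma$, a constant vector $V$ satisfies
$$\Big|\tfrac d{ds}|V|_{\gamma}^2\Big|=4\big|\langle A(\gamma',V^\top),V^\perp\rangle\big|\le2\Lambda|V|_\gamma^2.$$
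Hence $|\gamma'(s)|\le\lambda(\gamma(s))\le\lambda(\gamma(0))e^{\Lambda|s|}$. This gives the inequality in (a). Closed intrinsic balls are therefore compact.

For (b), suppose $\lambda_k=\lambda(X_k)\to\infty$. Choose unit tangent vectors $e_k$ with $|e_k|\ge\lambda_k/\sqrt2$, and let $\gamma_k$ be the corresponding geodesics. Since $\gamma_k''=A(\gamma_k',\gamma_k')$, we have $|\gamma_k''(s)|\le\Lambda\lambda_ke^{\Lambda|s|}$. For each fixed $r\in\mathbb R$, therefore,
$$\gamma_k(r/|e_k|)=X_k+r\,e_k/|e_k|+O(1/\lambda_k).$$
Along a subsequence, $X_k$ converges and $e_k/|e_k|$ converges to a nonzero null vector. So $M$ contains a null line, a contradiction. ∎

**Proposition 4.2.** A complete entire flow on $(0,T)$ satisfies $\|H\|^2\le n/(2t)$, $\|A\|^2\le m/(2t)$, and
$$\delta(M_s,M_t)^2\le2n|t-s|.\tag{6}$$

*Proof.* Steps 1 and 2 adapt Ricci flow arguments of Perelman [P, Lemma 8.3] and Chen [C].

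Fix $[a,b]\subset(0,T)$, and let $d(\cdot,t)$ be the distance in $M_t$ from $o_t=(0,u(0,t))$. Closed $g(t_0)$-balls are compact, and $g(t)\to g(t_0)$ uniformly on each of them as $t\to t_0$. Hence $d$ is continuous and proper on $\mathbb R^n\times[a,b]$.

*Step 1: support functions.* We claim there is a constant $K$ with the following property. At every $(X_0,t_0)$ with $t_0>a$ and $d>1$, there is a smooth function $\tilde d\ge d$, defined nearby for $t\le t_0$, such that
$$\tilde d=d,\qquad|\nabla\tilde d|_g=1,\qquad\mathcal L\tilde d\ge-K\qquad\text{at }(X_0,t_0).$$

Let $\gamma:[0,l]\to M_{t_0}$ be a unit speed minimizing geodesic from $o_{t_0}$ to $X_0$, and put $\zeta(s)=\min\{s,1\}$. Extend each small $\xi\in T_{X_0}M_{t_0}$ parallel along $\gamma$, and set $\gamma_\xi(s)=\exp_{\gamma(s)}(\zeta(s)\xi)$. Let $\Psi_t$ be transport along normal trajectories from time $t_0$ to time $t$, defined near $\gamma$. Choose $K_0$ larger than the tangential speed of $o_t$ on $[a,b]$, and put
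$$\tilde d\big(\Psi_t(\exp_{X_0}\xi),t\big)=\operatorname{Length}(\Psi_t\gamma_\xi)+K_0(t_0-t).$$
Then $\tilde d\ge d$ nearby for $t\le t_0$. By (3) and the second variation formula, at $(X_0,t_0)$ we have
$$\tfrac d{dt}\tilde d\ge-K_0-\int_0^l\operatorname{Ric}(\gamma',\gamma'),\qquad\Delta\tilde d=n-1-\int_0^l\zeta^2\operatorname{Ric}(\gamma',\gamma').$$
The integrals cancel for $s\ge1$, and the curvature is bounded on the compact set $\{d\le1\}$. This proves the claim.

*Step 2: curvature.* Suppose $f\ge0$ and $\mathcal Lf\le-cf^2$. Choose a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, and $\chi'^2\le C\chi$. For $R>1$ consider a positive maximum of
$$G=(t-a)\varphi f,\qquad\varphi=\chi(d/R).$$
Either $\varphi$ is locally constant there, or we may replace $d$ by $\tilde d$ and still have a maximum. Using $\nabla(\varphi f)=0$, we obtain
$$0\le\mathcal LG\le f\Big[1-cG+(t-a)\big(\mathcal L\varphi+2|\nabla\varphi|_g^2/\varphi\big)\Big]\le f\big[1-cG+C'/R\big],$$
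with $C'$ independent of $R$. Letting $R\to\infty$ gives $f\le1/(c(t-a))$. Since $a>0$ is arbitrary, (4) gives both curvature bounds.

*Step 3: displacement.* For $P\in M_a$ let $f=-q(X-P)-2n(t-a)$. Then $\mathcal Lf=0$, and $f\le0$ at $t=a$. By Step 2 and Lemma 4.1(a), $f\le Ce^{\nu d}$ on $[a,b]$ for some $\nu>0$.

Choose a smooth nondecreasing $\theta$ with $\theta=1$ on $[0,2]$ and $\theta(r)=e^{2\nu r}$ for large $r$. Choose $\mu$ with $\mu\theta>K\theta'+\theta''$. If $f-\varepsilon e^{\mu t}\theta(d)$ were positive somewhere, it would attain a positive maximum at a time $t>a$. Replacing $d$ by $\tilde d$ if $d>1$, we would get
$$0\le-\varepsilon e^{\mu t}(\mu\theta-K\theta'-\theta'')<0.$$
Hence $f\le0$, which is (6). ∎

## 5. Proof of Theorem A and its corollaries

**Initial trace, contraction and uniqueness.** Consider any entire flow on $(0,T)$ satisfying (6). By Lemma 2.1 it converges uniformly as $t\to0$ to some $M_0\in\mathcal G$, and (6) extends to $s=0$. Since $M_t\in\mathcal G^\circ$, also $M_0\in\mathcal G^\circ$.

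For two such flows with $\delta(M_0,N_0)<\infty$, the triangle inequality gives
$$\delta(M_{t\sigma},N_{s\sigma})\le\delta(M_0,N_0)+\sqrt{2n\sigma}\,(\sqrt t+\sqrt s).$$
Apply Proposition 3.1 on $[a,1]$ with $\alpha=\sqrt t$ and $\beta=\sqrt s$, and let $a\to0$. This proves (2). Taking $s=t$ gives uniqueness among flows satisfying (6). By Proposition 4.2, these include all complete flows.

**Periodic data.** Let $u_0$ be smooth, periodic and spacelike. Then (1) is a strictly parabolic system on a torus and has a short-time solution. By (4), $\|A\|$ stays bounded. The usual inequalities
$$\mathcal L\|\nabla^jA\|^2\le-2\|\nabla^{j+1}A\|^2+C\sum_{a+b+c=j}\|\nabla^aA\|\|\nabla^bA\|\|\nabla^cA\|\|\nabla^jA\|$$
then bound all derivatives of $A$ on finite time intervals. The tilt stays bounded there too, because $|\frac d{dt}\log|V|_X|\le\|\nabla H\|$.

Bounds on the tilt and on all $\nabla^jA$ bound all derivatives of $u$, by induction from $A_{ij}=(0,u_{ij})^\perp$ and (1). So the solution exists for all time (compare [LS]). It is complete, so Proposition 4.2 applies. The Bernstein induction of [EH], starting from $\|A\|^2\le m/(2t)$, gives
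$$\|\nabla^jA\|^2\le C(n,m,j)\,t^{-j-1}.\tag{7}$$

**Compactness.** Let $M_t^k$ be entire flows on $(0,\infty)$ satisfying (6) and (7), with $M^k_0\to M_0\in\mathcal G^\circ$. By Arzelà–Ascoli, a subsequence converges locally uniformly on $\mathbb R^n\times[0,\infty)$. The limit $M_t$ satisfies (6), so every $M_t$ lies in $\mathcal G^\circ$.

Apply Lemma 4.1(b) to $M^k_{t_k}$ for arbitrary sequences $t_k\to t>0$. This bounds the tilt uniformly on compact subsets of $\mathbb R^n\times(0,\infty)$. By (7), the convergence is smooth there. The limit is therefore an entire flow satisfying (7), and it is complete by Lemma 4.1(a).

**Conclusion.** Let $M_0=\operatorname{graph}u_0\in\mathcal G^\circ$. Let $\pi_k:\mathbb R^n\to[-k,k]^n$ be the periodic folding map, which is 1-Lipschitz and fixes the cube. Mollifying $(1-1/k)\,u_0\circ\pi_k$ at scale $1/k$ gives smooth periodic spacelike data converging to $u_0$. Compactness now gives existence and (7). Compactness and uniqueness together give continuous dependence.

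In part 4, necessity follows from (6). For sufficiency, apply Lemma 2.2 on $[s,T']$ to $-q(X-P)-2nt$, with $P\in M_s$. This function is bounded above by the triangle inequality for $\delta$. We obtain (6), so the flow coincides with the complete one. ∎

**Proof of Corollary B.** By uniqueness and scaling, the complete flow from a cone $\mathcal C\in\mathcal G^\circ$ has the form $\sqrt t\,\Sigma_{\mathcal C}$. Conversely, if $\Sigma$ is a complete self-expander, the initial trace of $\sqrt t\,\Sigma$ is the blow-down of $\Sigma$. This gives the bijection.

The complete flow from $r^{-1}M_0$ is $s\mapsto r^{-1}M_{r^2s}$. If $r^{-1}M_0\to\mathcal C$, continuous dependence at $s=1$ gives the convergence. Conversely, if $t^{-1/2}M_t\to\Sigma_{\mathcal C}$, then $r^{-1}M_{r^2s}\to\sqrt s\,\Sigma_{\mathcal C}$ for each $s>0$. These graphs are within $\sqrt{2ns}$ of $r^{-1}M_0$ and $\mathcal C$ respectively. Letting $s\to0$ gives $r^{-1}M_0\to\mathcal C$. The rate follows from (2). ∎

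**Proof of Corollary C.** For $X,Y\in\Sigma_0$, the inequality $q(X-Y)\ge0$ gives $\langle X,Y\rangle\le-1$. Hence $\delta(a\Sigma_0,b\Sigma_0)\le|a-b|$ for $a,b>0$. So $\Sigma_0$ has a blow-down $\mathcal C\subset\{q=0\}$ with $\delta(\Sigma_0,\mathcal C)\le1$, and $\mathcal C\in\mathcal G^\circ$.

We treat two cases together. Let $M_t$ be the complete flow either from $\Sigma_0$ (put $\kappa=1$) or from an arbitrary cone $\mathcal C\in\mathcal G^\circ$ in $\{q=0\}$ (put $\kappa=0$). We claim that
$$q=-\kappa-2nt\quad\text{on }M_t.\tag{8}$$

Since $\delta(M_t,\mathcal C)<\infty$ and $\mathcal C$ is a null cone, $\langle X,Y\rangle\le0$ for all $X\in M_t$ and $Y\in\mathcal C$. Choosing $Y$ over the same point of $\mathbb R^n$ as $X$ gives $q(X)\le q(X-Y)\le0$.

If $\kappa=0$, then $0\in\mathcal C$, so (6) gives $-2nt\le q\le0$. If $\kappa=1$ and $q(X)<0$, a negative definite $m$-plane through $0$ and $X$ meets $\Sigma_0$, so $\big|\|X\|-1\big|\le\sqrt{2nt}$. When $2nt<1$ this holds on all of $M_t$ by connectedness, since $q<0$ over $x=0$.

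In both cases $q+2nt$ is bounded on bounded time intervals and tends uniformly to $-\kappa$ as $t\to0$. Lemma 2.2 applied to $\pm(q+2nt)$ proves (8).

For a spacelike submanifold of $\mathbb H$ we have $H=H^{\mathbb H}+nX$. Thus $\Sigma\subset\mathbb H$ is maximal exactly when $\sqrt{2nt}\,\Sigma$ is a flow. With (8) and Corollary B, this proves the first assertion.

Likewise, the substitution $M_t=e^{ns}\Sigma_s$, $1+2nt=e^{2ns}$ identifies flows in $\mathbb H$ with flows satisfying (8) for $\kappa=1$. This gives existence and uniqueness, and Corollary B gives convergence. Finally, compare $M_t$ with $\sqrt{1+2nt}\,\Sigma_\infty$ in (2):
$$e^{ns}\delta(\Sigma_s,\Sigma_\infty)\le\delta(\Sigma_0,\Sigma_\infty)\le\delta(\Sigma_0,\mathcal C)+\delta(\mathcal C,\Sigma_\infty)\le2.\qquad∎$$

## 6. Comparison of arbitrary entire flows

From now on $m=1$. Each statement about $\underline u$ has a counterpart for $\overline u$, obtained by replacing $u$ with $-u$.

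**Lemma 6.1.** Let $M,N\in\mathcal G$ be the graphs of $u,v$.

(a) As $R\to\infty$, the quantity $\max_{|z-x|=R}u(z)-R$ decreases to $\underline u(x)$. In particular $\underline{\max\{u,v\}}=\max\{\underline u,\underline v\}$.

(b) If $\delta_+(M,N)<\infty$, then $\underline u\le\underline v$ and $\overline u\le\overline v$.

(c) If $M$ contains a null line, then $u$ is null affine.

*Proof.* (a) Monotonicity follows from the Lipschitz bound, and the limit $h$ is clearly at least $\underline u(x)$. Suppose $h>-\infty$. Choose maximizers $x+R\theta_R$, with $\theta_R\to\theta$ along a sequence. Then
$$u(z)\ge h+R-|z-x-R\theta_R|\longrightarrow h+\theta\cdot(z-x),$$
so $\underline u(x)\ge h$.

(b) Suppose $\ell\le u$ is null affine with gradient $\theta$, and $v(x)=\ell(x)-\eta$ with $\eta>0$. Take $X\in M$ over $x+r\theta$ and $Y\in N$ over $x$. Then $\Theta_+(X-Y)\ge2r\eta\to\infty$, a contradiction. The other inequality is symmetric.

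(c) After a translation, $u(s\theta)=s$ for all $s$. Let $s\to\infty$ in $s-|x-s\theta|\le u(x)\le-s+|x+s\theta|$. ∎

**Lemma 6.2.** An entire flow on $[a,b]$ satisfies
$$u(x_0,b)\le\max\Big\{u(x_0,a),\ \sup_{a\le t\le b}\underline u(x_0,t)\Big\}+\sqrt{2n(b-a)}.\tag{9}$$
Consequently, if $N=\operatorname{graph}v\in\mathcal G$ satisfies $u(\cdot,a)\le v$ and $\underline u(\cdot,t)\le v$ for all $t\in[a,b]$, then $\delta_+(M_b,N)\le\sqrt{2n(b-a)}$.

*Proof.* Let $h$ exceed the maximum in (9). By Lemma 6.1(a) and compactness of $[a,b]$, there is $R$ such that $u<h+R$ on $\partial B_R(x_0)\times[a,b]$. On this cylinder, compare $u$ with the solution
$$h+\sqrt{|x-x_0|^2+2n(t-a)+\eta},$$
and let $\eta\downarrow0$. This proves (9).

The hypotheses of the second assertion are invariant under time-orientation-preserving Lorentz transformations. Such a transformation makes any given timelike segment vertical, so (9) applies. ∎

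**Proof of Theorem D.** Let $M_t,N_t$ be the graphs of $u,v$. Fix $t>0$ and put $\kappa=\sqrt{2nt}$. We first show that
$$\delta_+(M_t,N_t)\le3\kappa.\tag{10}$$
The hypotheses are Lorentz invariant. So it suffices to prove $f(t)-g(t)\le3\kappa$, where $f=u(x_0,\cdot)$ and $g=v(x_0,\cdot)$.

Suppose $f(t)-g(t)>\kappa$. Let $a\in(0,t)$ be the last time at which $f-g=\kappa$, and put $F=\max_{[a,t]}f$. At $x_0$, throughout $[a,t]$,
$$\underline u\le\underline v\le g\le F-\kappa.$$
Thus (9) gives
$$F\le\max\{f(a),F-\kappa\}+\sqrt{2n(t-a)}.$$
The square root is strictly less than $\kappa$, so the maximum must be $f(a)$. Hence $f(t)\le f(a)+\kappa$. Symmetrically, using $\overline v\ge\overline u\ge f\ge g+\kappa$, we get $g(t)\ge g(a)-\kappa$. This proves (10).

By Proposition 3.1, $\delta_+(M_t,N_t)$ is nonincreasing. By (10), it tends to $0$ as $t\to0$. So it vanishes, and $u\le v$.

Applying this in both directions gives uniqueness. The complete flow preserves both envelopes, by (6) and Lemma 6.1(b). Conversely, if $\mathcal D(M_t)=\mathcal D(M_0)$ for all $t$, then $M_0$ is not a null hyperplane. So $M_0\in\mathcal G^\circ$, and uniqueness identifies the flow with the complete one. ∎

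## 7. An interior gradient estimate

Incomplete flows can have unbounded mean curvature, so we need a gradient estimate that does not involve it. The proof doubles the variables, in the spirit of [AC].

Call a continuous function on a cylinder a *piecewise solution* if, for some finite partition of the time interval, it is a smooth spacelike solution of (1) on each slab $t_j<t\le t_{j+1}$.

**Proposition 7.1.** Let $0<\sigma\le\frac12$ and $0<\tau\le1$. Let $u$ be a piecewise solution on $\overline B_1\times[0,\tau]$ with $u(0,\tau)=0$ and $|u|\le1-2\sigma$ on $\partial B_1\times[0,\tau]$. Then
$$|Du(0,\tau)|\le1-c(n)\sigma^6\tau.$$

*Proof.* Note that $|u|+2\sigma\le2$. Define
$$a=\big((2\sigma+u)_+^2-|x|^2-\sigma^2\big)_+,\qquad b=\big((2\sigma-u)_+^2-|x|^2-\sigma^2\big)_+.$$
Both vanish on $\partial B_1$ and are at most $4$. Where $a>0$, we have $\mathcal La=2n$, $|Da|\le6$ and $2\sigma+u-|x|\ge\sigma^2/3$. Consequently,
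$$Du\cdot Da=2\big((2\sigma+u)|Du|^2-x\cdot Du\big)\ge\tfrac23\sigma^2-4(1-|Du|^2).\tag{11}$$
The analogous statements hold where $b>0$, with $-Du\cdot Db$ on the left of (11).

For $x,z\in\overline B_1$ put $r=|z-x|$ and
$$\omega=\varepsilon t\,a(z,t)\,b(x,t),\qquad Z=u(z,t)-u(x,t)-r(1-\omega).$$
We claim that $Z\le0$ if $\varepsilon=c_1(n)\sigma^2$ with $c_1$ small. Letting $x,z\to0$ at time $\tau$ then gives $|Du(0,\tau)|\le1-9\varepsilon\tau\sigma^4$, as required.

Suppose $Z$ has a positive maximum. There $r>0$ and $\omega>0$, so $t>0$ and both points are interior. Write $e=(z-x)/r$, $p=Du(z,t)$ and $p'=Du(x,t)$. Put $W=1-|p|^2$ and $W'=1-|p'|^2$. The first derivative conditions are
$$p=(1-\omega)e-r\omega_z,\qquad p'=(1-\omega)e+r\omega_x.\tag{12}$$
At the maximum, $\mathcal PZ\ge0$ for the constant coefficient operator
$$\mathcal P=\partial_t-\sum_i(\partial_{x_i}+\partial_{z_i})^2-\frac{(p\cdot\partial_z)^2}W-\frac{(p'\cdot\partial_x)^2}{W'}.$$
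At this point $\mathcal P$ agrees with $\mathcal L$ on functions of $(z,t)$ alone and on functions of $(x,t)$ alone. The derivatives $\partial_{x_i}+\partial_{z_i}$ annihilate $r$. By (12), the components of $p$ and $p'$ orthogonal to $e$ have lengths at most $r|\omega_z|$ and $r|\omega_x|$. Therefore
$$\mathcal PZ\le r\,\mathcal P\omega+\frac{r|\omega_z|^2-2(p\cdot e)(p\cdot\omega_z)}W+\frac{r|\omega_x|^2+2(p'\cdot e)(p'\cdot\omega_x)}{W'}.\tag{13}$$

For the first term, $r\le2$ and
$$\mathcal P\omega=\varepsilon\big(ab+2nt(a+b)-2t\,Da\cdot Db\big)\le C(n)\varepsilon.$$
For the second, put $\eta=\varepsilon tb\in(0,4\varepsilon]$. Then $\omega\le4\eta$ and $\omega_z=\eta\,Da$. So (12) gives $|p-e|\le16\eta$ and $W\le32\eta$. For small $c_1$ we have $p\cdot e\ge\frac12$, and (11) gives $p\cdot\omega_z\ge\eta\sigma^2/2$. The second term of (13) is thus at most
$$\frac{72\eta^2-\eta\sigma^2/2}W\le-\frac{\eta\sigma^2}{4W}\le-\frac{\sigma^2}{128}.$$
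The third term satisfies the same bound, by the same argument with $\eta=\varepsilon ta$. Hence $\mathcal PZ<0$ for small $c_1$, a contradiction. ∎

**Corollary 7.2.** Let $I$ be open. Let $u^k\to u$ locally uniformly on $\mathbb R^n\times I$, and suppose that on each compact cylinder $u^k$ is a piecewise solution for large $k$. If $\underline u<u<\overline u$ everywhere, then $u$ is an entire flow.

*Proof.* Fix $(x_0,t_0)$. By Lemma 6.1(a) there is $R$ with $|u(z,t_0)-u(x_0,t_0)|<R$ on $|z-x_0|=R$. This persists, with a fixed margin, for nearby centres and times and for $u^k$ with $k$ large. Proposition 7.1, rescaled, gives $|Du^k|\le1-c$ on a fixed neighbourhood of $(x_0,t_0)$.

Modify $g^{ij}(p)$ for $|p|>1-c$ to obtain a uniformly parabolic equation $v_t=a^{ij}(Dv)v_{ij}$ whose coefficients are smooth and constant for large $|p|$. Its Dirichlet problem on a cylinder over a ball, with continuous data, has a solution that is smooth inside and satisfies interior estimates of all orders [Li, Chapters XI–XII]. On a small cylinder, comparison on successive slabs identifies $u^k$ with this solution. Hence $u^k\to u$ smoothly near $(x_0,t_0)$, and $|Du|\le1-c$ there. ∎

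## 8. Proof of Theorem E

Write $w(t)=w(\cdot,t)$, and similarly for other functions. A function $w\in\mathcal W$ lies above two non-parallel null affine functions. So $\overline w=+\infty$, and clearly $\underline w=w$. Uniqueness is part of Theorem D.

**Necessity.** Here $\overline u=+\infty$ for $t>0$. The counterpart of (9) for $\overline u$, applied in every Lorentz frame, gives $\delta_+(M_s,M_t)\le\sqrt{2n(t-s)}$ for $0<s<t$. This extends to $s=0$. Lemma 6.1(b) then gives $\underline{u_0}\le w(s)\le w(t)$. By Lemma 6.1(a), $\underline u$ is upper semicontinuous up to $t=0$. Hence $w(t)\to\underline{u_0}$.

**Sufficiency.** Let $S_t$ be the semigroup on 1-Lipschitz functions given by Theorem A, with $S_t\ell=\ell$ for null affine $\ell$. It satisfies $|S_tf-f|\le\sqrt{2nt}$ and preserves both envelopes. It also preserves order: this follows from Theorem D, or from preservation of envelopes if one of the two functions is null affine.

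*Step 1: approximation.* For $h>0$ put $t_j=jh$ and $u^h(0)=u_0$. As long as $t_{j+1}<T$, define
$$u^h(t)=S_{t-t_j}\max\{u^h(t_j),w(t_{j+1})\},\qquad t_j<t\le t_{j+1}.$$
Since $S_tf\ge\underline f$, we have $u^h\ge w$. For $0\le s<t$ with $t+h<T$,
$$S_{t-s}u^h(s)\le u^h(t)\le S_{t-s}\max\{u^h(s),w(t+h)\}.\tag{14}$$
The second inequality holds because the comparison flow stays above $w(t+h)$, and so dominates every obstacle inserted before time $t$. For $s>0$, (14) gives
$$|u^h(t)-u^h(s)|\le w(t+h)-w(s)+\sqrt{2n(t-s)}.$$
Hence, along some sequence $h\to0$, the functions $u^h$ converge locally uniformly on $\mathbb R^n\times(0,T)$ to a continuous function $u$. Taking $s=0$ in (14), we get
$$\max\{S_tu_0,w(t)\}\le u(t)\le S_t\max\{u_0,w(t')\}\qquad(t<t'<T).$$
It follows that $u(t)\to u_0$ as $t\to0$ and that $\overline u=+\infty$. By Lemma 6.1(a), $w(t)\le\underline u(t)\le w(t')$. Thus $\underline u=w$.

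*Step 2: $u>w$.* Suppose $u=w$ at $(x_0,t_0)$. The supremum defining $w(x_0,t_0)$ is attained, by compactness of the unit sphere. After a translation and rotation we may therefore assume
$$x_0=0,\qquad u(0,t_0)=0,\qquad w(x,t_0)\ge x_1.$$
Then $u(se_1,t_0)=s$ for $s\ge0$. Since $u(t_0)$ is not null affine, Lemma 6.1(c) gives $L>0$ with $u(-Le_1,t_0)>-L$.

Write $x=(x_1,x')$ and let
$$Q=\{-L\le x_1\le1,\ |x'|\le r,\ t_0-\tau\le t\le t_0\}.$$
Choose $r,\tau,\eta>0$ so that, for small $h$ in our sequence, $u^h\ge x_1+\eta$ on the face $x_1=-L$. As $w$ is locally Lipschitz, $u^h\ge w\ge x_1-K(t_0-t)$ on $Q$ for some $K\geq0$. Put $\mu=2K+4$ and
$$\chi=e^{-\mu x_1}-e^{-\mu}-e^{\mu L}|x'|^2/r^2,\qquad\psi=x_1+\varepsilon\chi-(K+1)(t_0-t).$$
As $\varepsilon\downarrow0$, uniformly on $Q$,
$$1-|D\psi|^2=2\varepsilon\mu e^{-\mu x_1}+O(\varepsilon^2),\qquad g^{ij}(D\psi)\psi_{ij}\to\mu/2=K+2>\psi_t.$$
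So $\psi$ is a spacelike strict subsolution for small $\varepsilon$.

We have $\chi\le0$ on the faces $x_1=1$ and $|x'|=r$. If also $\varepsilon\max\chi\le\min\{\eta,\tau\}$, then $\psi\le u^h$ on the parabolic boundary of $Q$. The function $u^h$ solves (1) on each slab and jumps only upwards, so $\psi\le u^h$ on $Q$. Hence $u(0,t_0)\ge\varepsilon\chi(0)>0$, a contradiction.

*Step 3: regularity.* Since $u>w$, the obstacles are inactive on any given compact cylinder once $h$ is small. There $u^h$ is a piecewise solution. Corollary 7.2 shows that $u$ is an entire flow. ∎

**Remark.** Lipschitz continuity in time cannot be weakened to $\frac12$-Hölder continuity. Take $K=4\sqrt{2n}$, $u_0=|x|-K$ and $w=|x|-K\sqrt{(1-t)_+}$. Theorem E gives a unique flow on $(0,1)$. By (9) and induction on $j\ge0$,
$$u(0,t)\le-K2^{-j-2}\qquad\text{for }1-4^{-j}\le t\le1-4^{-j-1}.$$
Thus $w\le u\le|x|$, and the flow collapses onto the light cone as $t\to1$.

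## 9. Proof of Theorem F

Let $E=(0,1)\in\mathbb R^n\times\mathbb R$. A solution of $g^{ij}u_{ij}=1$ gives the entire flow $u+t$, and its graph satisfies $H=E^\perp$.

**The domain is regular.** By (9),
$$u+s\le\max\{u,\underline u+s\}+\sqrt{2ns}.$$
For $s>2n$ the maximum must be the second entry. Letting $s\downarrow2n$ gives $u\le\underline u+2n$. In particular $\underline u$ is finite. Also $\underline u<u$, because a spacelike function cannot touch a null affine function from above.

If $\underline u$ were affine, $f=u+t-\underline u$ would satisfy $\mathcal Lf=0$ and be bounded on bounded time intervals. Its supremum would increase strictly, contrary to Lemma 2.2. Hence $\underline u\in\mathcal W$.

**Injectivity.** Let $u,v$ be solutions with graphs $M,N$ and $\underline u=\underline v$. Then $u-2n\le v$. Lemma 6.2, applied to $u+t$ on $[-2n,0]$, gives $d:=\delta_+(M,N)\le2n$. Suppose $d>0$.

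Take the functions $\rho_M,\rho_N$ of Lemma 2.2 at time $0$. Since $H+E^\top=E$,
$$\Delta\rho_M+\langle E,\nabla\rho_M\rangle=2n+2\langle X-P,E\rangle\le C\rho_M,$$
and likewise on $N$. Let $(X,Y)$ maximize
$$\Phi=\Theta_+(X-Y)-\varepsilon\big(\rho_M(X)+\rho_N(Y)\big).$$
As $\varepsilon\to0$ the maximum tends to $d^2$. So at these points $\Theta_+\to d^2$ and $\varepsilon(\rho_M+\rho_N)\to0$.

Fix $\alpha>1$ and $\beta=1$. Add to $\mathcal Q\Phi\le0$ the derivative of $\Phi$ along $(\alpha^2E^\top,E^\top)$, which vanishes. By (5),
$$0\ge-2n(\alpha-1)^2-2(\alpha^2-1)\langle X-Y,E\rangle-o(1).$$
As $X-Y$ is future timelike, $-\langle X-Y,E\rangle\ge\|X-Y\|\to d$. Hence $(\alpha+1)d\le n(\alpha-1)$, which is false for $\alpha$ near $1$. So $d=0$ and $u\le v$. By symmetry, $u=v$.

**Surjectivity.** Let $w\in\mathcal W$. Theorem E gives a flow $u$ on $(0,\infty)$ starting from $w$, with $\underline u=w+t$. Put $U(t)=u(t)-t$, so that $U(t)>w$ for $t>0$.

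Theorem D, applied to $u(t)$ and $u(t+s)-s$, shows that $U$ is nondecreasing in $t$. By (9),
$$U(s+2n)\le\max\{U(s),w+2n\}\qquad(s\ge0).$$
Hence $U\le w+2n$, and $U(t)$ increases to a limit $U_\infty>w$.

For $t>2n$, apply Lemma 6.2 on $[t-2n,t]$ with $v=w+t$. It gives $\delta_+(\operatorname{graph}U(t),\operatorname{graph}w)\le2n$. This bound passes to the limit, so $\underline{U_\infty}=w$ by Lemma 6.1(b). Also $\overline{U_\infty}=+\infty$. The flows $u(t+k)-k$ converge locally uniformly to $U_\infty+t$. By Corollary 7.2, $U_\infty$ is a smooth spacelike translator.

**Convexity.** Every translator is one of the functions $U_\infty$ just constructed. These are obtained from convex functions by adding constants, taking maxima, applying $S_t$, and passing to limits. So it suffices to show that $S_t$ preserves convexity for $0<t\le1$. We use the standard concavity maximum principle (compare [GGIS]).

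By continuous dependence, we may assume that $f$ is convex with Lipschitz constant $\kappa<1$. Since $S_t$ preserves order and commutes with translations, $v(t)=S_tf$ is also $\kappa$-Lipschitz. By (7), $|D^2v|\le Ct^{-1/2}$. Put $\eta=\varepsilon e^{K\sqrt t}$ and $\xi=(x+z)/2$, and consider
$$2v(\xi,t)-v(x,t)-v(z,t)-\eta\,(1+|x|^2+|z|^2).$$
This is negative at $t=0$ and near spatial infinity. At a positive maximum,
$$Dv(\xi)-Dv(x)=2\eta x,\qquad Dv(\xi)-Dv(z)=2\eta z,$$
$$2D^2v(\xi)-D^2v(x)-D^2v(z)\le4\eta I.$$
The coefficients $g^{ij}(p)$ are bounded and Lipschitz on $|p|\le\kappa$. So (1) gives
$$\tfrac K2t^{-1/2}\eta\,(1+|x|^2+|z|^2)\le2v_t(\xi)-v_t(x)-v_t(z)\le C't^{-1/2}\eta\,(1+|x|+|z|),$$
with $C'$ independent of $K$ and $\varepsilon$. This is impossible for large $K$. Letting $\varepsilon\to0$ shows that $v(t)$ is convex. ∎

## References

[AC] B. Andrews, J. Clutterbuck, *Time-interior gradient estimates for quasilinear parabolic equations*, Indiana Univ. Math. J. 58 (2009).

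[BGL] D. Bakry, I. Gentil, M. Ledoux, *On Harnack inequalities and optimal transportation*, Ann. Sc. Norm. Super. Pisa 14 (2015).

[BS] F. Bonsante, J.-M. Schlenker, *Maximal surfaces and the universal Teichmüller space*, Invent. Math. 182 (2010); arXiv:0911.4124.

[BSS] F. Bonsante, A. Seppi, P. Smillie, *Complete CMC hypersurfaces in Minkowski (n+1)-space*, arXiv:1912.05477.

[C] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).

[D] Q. Ding, *Entire spacelike translating solitons in Minkowski space*, arXiv:1204.1826.

[E1] K. Ecker, *Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space*, J. Differential Geom. 46 (1997).

[E2] K. Ecker, *Mean curvature flow of spacelike hypersurfaces near null initial data*, Comm. Anal. Geom. 11 (2003).

[EH] K. Ecker, G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991).

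[GGIS] Y. Giga, S. Goto, H. Ishii, M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991).

[GT] G. Giesen, P. Topping, *Existence of Ricci flows of incomplete surfaces*, Comm. Partial Differential Equations 36 (2011).

[J] H. Jian, *Translating solitons of mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space*, arXiv:math/0611908.

[K] K. Kuwada, *Space-time Wasserstein controls and Bakry–Ledoux type gradient estimates*, Calc. Var. Partial Differential Equations 54 (2015).

[La] B. Lambert, *The perpendicular Neumann problem for mean curvature flow with a timelike cone boundary condition*, arXiv:1108.3273.

[LL] B. Lambert, J. D. Lotay, *Spacelike mean curvature flow*, arXiv:1808.01994.

[LS] G. Li, I. Salavessa, *Mean curvature flow of spacelike graphs*, Math. Z. 269 (2011).

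[Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[SST] A. Seppi, G. Smith, J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.

[T] P. Topping, *Uniqueness of instantaneously complete Ricci flows*, Geom. Topol. 19 (2015).
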